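\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Seifert fibred and Sol L-spaces]{A short proof of the L-space conjecture for Seifert fibred and Sol manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer, Gordon and Watson proved that a closed, orientable $3$-manifold with a non-hyperbolic geometry is an L-space exactly when its fundamental group is not left-orderable. We give a short proof. Sol manifolds are handled by surgery on two knots, with no bordered Floer homology and no induction on the gluing matrix. Seifert fibred spaces are handled directly, without quoting the classification of horizontal foliations or of Seifert fibred L-spaces.
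\end{abstract}

\maketitle

\section{Introduction}

Throughout, $3$-manifolds are compact, connected and orientable.

We write $\HFhat$ for the hat version of Ozsv\'ath and Szab\'o's Heegaard Floer homology. Coefficients are in $\bZ/2$, as in the computations of \cite{BGW}, though our arguments make no use of this choice of field.

\begin{definition}
An L-space is a rational homology sphere $Y$ for which $\rk\HFhat(Y)$ equals $|H_1(Y;\bZ)|$.
\end{definition}

\begin{definition}
A group is left-orderable if it is non-trivial and carries a total order preserved by left multiplication.
\end{definition}

Boyer, Gordon and Watson conjectured that, among irreducible rational homology spheres, the L-spaces are those whose fundamental groups are not left-orderable. The main result of \cite{BGW} confirms this for the seven non-hyperbolic geometries. We reprove that result, beginning with the Seifert fibred case.

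\begin{theorem}[Theorem 4 of \cite{BGW}]\label{thm:sf}
A closed Seifert fibred space is an L-space if and only if its fundamental group is not left-orderable.
\end{theorem}

When the base is $S^2$, the proof in \cite{BGW} combines theorems of Boyer, Rolfsen and Wiest \cite{BRW} and of Lisca and Stipsicz \cite{LS3}. The latter depends on the classification of horizontal foliations \cite{EHN,JN,Naimi}, on that of transverse contact structures \cite{LM}, and on the Ozsv\'ath--Szab\'o plumbing algorithm. Calegari and Walker \cite{CW} have since shortened the first classification. Rasmussen and Rasmussen \cite[\S5]{RR} have rederived the list of Seifert fibred L-spaces from their theorem computing L-space slopes by Turaev torsion, and N\'emethi \cite{Nemethi} has an approach through surface singularities.

We use none of these results. A choice of Farey interval reduces the recognition of L-spaces to $(2g-1)$-surgery on a torus knot of genus $g$, and the same interval obstructs left-orderings through a single cycle of inequalities.

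The second part concerns \emph{torus semi-bundles}, the closed manifolds made by gluing together two copies of the twisted $I$-bundle over the Klein bottle.

\begin{theorem}[Theorem 5 of \cite{BGW}]\label{thm:semi}
For a torus semi-bundle $W$, these conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $W$ is a rational homology sphere;
\item[$(b)$] $\pi_1(W)$ is not left-orderable;
\item[$(c)$] $W$ is an L-space.
\end{enumerate}
\end{theorem}

The original proof has two steps. A bordered Floer calculation shows that a certain Dehn twist in the gluing preserves $\rk\HFhat$, which settles the case $|H_1(W)|=16$. An induction on the gluing matrix does the rest. Alishahi, Lidman and Lipshitz \cite[Proposition 3.1]{ALL} observed that twist invariance of this kind comes from an exact triangle, and we borrow their idea. Our addition removes the induction: whatever the order of $H_1(W)$, a suitable twist puts $W$ in an exact triangle with two Dehn fillings of the $I$-bundle, and the orders of their homology groups add up. Other proofs use the theory of graph manifolds \cite{BC,HRRW} or, in monopole Floer homology, spectral geometry \cite{Lin}.

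A closed manifold with a non-hyperbolic geometry is Seifert fibred, a torus semi-bundle or a torus bundle \cite[\S\S4--5]{Scott}. Torus bundles have $b_1>0$, a case dealt with in \S\ref{sec:orders}. The two theorems therefore give the main result.

\begin{theorem}[Theorem 7 of \cite{BGW}]\label{thm:main}
A closed, geometric, non-hyperbolic $3$-manifold is an L-space if and only if its fundamental group is not left-orderable. \qed
\end{theorem}

Besides classical topology, we quote only the general properties of $\HFhat$ listed in \S\ref{sec:floer} and the general orderability criterion of \S\ref{sec:orders}. We do not revisit the separate results of \cite{BGW} on alternating links; for their branched covers, see Greene's short argument \cite{Greene}.

\subsection*{Outline}
The quoted facts and two lemmas on Dehn filling are in \S\ref{sec:prelim}. We prove Theorem \ref{thm:sf} in \S\ref{sec:sf} and Theorem \ref{thm:semi} in \S\ref{sec:semi}. The last section needs only the notation of \S\ref{sec:sf}.

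\section{Preliminaries}\label{sec:prelim}

\subsection{L-spaces and Dehn filling}\label{sec:floer}
Let $M$ be the exterior of a knot in a rational homology sphere. Its \emph{longitude} $\lambda$ is the unique slope which is torsion in $H_1(M)$. The filling $M(\gamma)$ is a rational homology sphere exactly when $\gamma\neq\lambda$, and then $|H_1(M(\gamma))|=D\,|\gamma\cdot\lambda|$ for a constant $D$ depending only on $M$. We use the following facts.

\begin{enumerate}
\item[(F1)] For a rational homology sphere $Y$, the rank of $\HFhat(Y)$ is independent of orientation and is at least $|H_1(Y)|$. Connected sums of lens spaces, including $S^3$, are L-spaces \cite{OSprop,OSlens}.
\item[(F2)] If $\alpha,\beta$ is a basis of $H_1(\partial M)$, the groups $\HFhat$ of $M(\alpha)$, $M(\beta)$ and $M(\alpha+\beta)$ form an exact triangle in some cyclic order. Its maps are induced by the $2$-handle cobordisms \cite[Theorem 9.16]{OSprop}.
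\item[(F3)] The group $H_1(Y)/\mathrm{torsion}$ acts on $\HFhat(Y)$, and the maps in (F2) commute with the action of any loop in $M$ \cite[\S3]{OSfour}. On $\HFhat(Z\#(S^1\times S^2))$ the loop $S^1\times\{\mathrm{pt}\}$ acts with kernel equal to its image \cite[\S\S3, 6]{OSprop}.
\item[(F4)] If $K\subset S^3$ has genus $g\geq1$ and $j\geq2g-1$, the map $\HFhat(S^3)\to\HFhat(S^3_j(K))$ induced by the $j$-framed $2$-handle is zero. This is the adjunction inequality \cite[Proposition 2.1]{LS1} for a capped-off Seifert surface.
\item[(F5)] An L-space has no smooth, co-orientable, taut foliation \cite[Theorem 1.4]{OSgenus}.
\end{enumerate}

A basis of $H_1(\partial M)$ identifies slopes with $\bQ\cup\{\infty\}$, where $\infty=1/0$. Call $p/q<p'/q'$ \emph{neighbours} if $p'q-pq'=1$. Their \emph{mediant} is $(p+p')/(q+q')$. The first lemma is standard \cite[Proposition 2.1]{OSlens}.

\begin{lemma}\label{lem:interval}
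Let $r<r'$ be neighbours with $\lambda\notin[r,r']$. If $M(r)$ and $M(r')$ are L-spaces, so is $M(s)$ for every slope $s\in[r,r']$.
\end{lemma}

\begin{proof}
The linear function $\gamma\mapsto\gamma\cdot\lambda$ has constant sign on the cone over $[r,r']$. Thus for the mediant $s$, (F2) gives
\[\rk\HFhat(M(s))\leq|H_1(M(r))|+|H_1(M(r'))|=|H_1(M(s))|,\]
and $M(s)$ is an L-space. Repeatedly taking mediants reaches every slope in the interval.
\end{proof}

The second lemma is contained in work of Gillespie \cite{Gillespie}. The proof below is that of \cite[Proposition 3.1]{ALL}, with the $H_1$-action in place of twisted coefficients.

\begin{lemma}\label{lem:sphere}
Suppose that $M(\lambda)$ contains a non-separating sphere, and that $M(\mu)$ is an L-space for some slope $\mu$ with $|\mu\cdot\lambda|=1$. Then $M(\gamma)$ is an L-space for every slope $\gamma\neq\lambda$.
\end{lemma}

\begin{proof}
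Choose the basis so that $\lambda=\infty$ and $\mu=0$. For each integer $k$ there is an exact triangle
\[A\xrightarrow{\ i\ }\HFhat(M(\lambda))\xrightarrow{\ j\ }C\xrightarrow{\ \partial\ }A,\]
where $A$ and $C$ are $\HFhat(M(k))$ and $\HFhat(M(k+1))$ in some order. Let $\eta\subset M$ represent $S^1\times\{\mathrm{pt}\}$ in the $S^1\times S^2$ summand of $M(\lambda)$. It is torsion in $M(k)$ and $M(k+1)$, so it acts by zero on $A$ and $C$. By (F3),
\[\im i\subset\ker\eta=\im\eta\subset\ker j=\im i.\]
Hence $i$ and $j$ both have rank $\frac12\rk\HFhat(M(\lambda))$, and $\rk A=\rk i+\rk\partial=\rk C$. So neither $\rk\HFhat(M(k))$ nor $|H_1(M(k))|$ depends on $k$, and every $M(k)$ is an L-space. Now apply Lemma \ref{lem:interval} to each $[k,k+1]$.
\end{proof}

\subsection{Left-orderings}\label{sec:orders}
By an \emph{action} we mean an action on $\bR$ by increasing homeomorphisms with no global fixed point. A countable left-orderable group embeds in $\mathrm{Homeo}_+(\bR)$, and restricting to a component of the complement of its fixed set gives an action. Conversely, if $Y$ is irreducible and $\pi_1(Y)$ has a non-trivial homomorphism to a left-orderable group, such as $\mathrm{Homeo}_+(\bR)$, then $\pi_1(Y)$ is left-orderable \cite[Theorem 1.1(1)]{BRW}.

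The only reducible manifolds in our theorems are $S^1\times S^2$, whose group is $\bZ$, and $P^3\#P^3$, whose group is generated by torsion and so has no action. Thus for all of them, \emph{$\pi_1(Y)$ is left-orderable if and only if it has an action.}

If $b_1(Y)>0$, then $\pi_1(Y)$ acts by translations and $Y$ is not an L-space. From now on we consider only rational homology spheres.

Two remarks will be useful. An increasing homeomorphism has the same fixed points as each of its non-zero powers. An element of $\mathrm{Homeo}_+(\bR)$ conjugate to its inverse has a fixed point, for otherwise it and its conjugates would move all points in the same direction.

\section{Seifert fibred spaces}\label{sec:sf}

Let $Y$ be a Seifert fibred rational homology sphere, and let $h$ be the class of a regular fibre. The surface $B$ underlying the base orbifold is $P^2$ or $S^2$.

\subsection{The proof of Theorem \ref{thm:sf} when $B=P^2$}
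We show that $Y$ is an L-space and that $\pi_1(Y)$ has no action.

The L-space $P^3\#P^3$ is a circle bundle over $P^2$, and $Y$ is obtained from it by successive surgeries on regular fibres, along slopes other than $h$. At each stage the exterior $M$ of the fibre has a M\"obius band as its base. The annulus over a non-separating arc caps off to a non-separating sphere in $M(h)$. So $h$ is the longitude, and it meets the meridian once. By Lemma \ref{lem:sphere}, each surgery takes an L-space to an L-space.

The group $\pi_1(Y)$ has generators $h,y,x_1,\dots,x_n$ which satisfy
\[yhy^{-1}=h^{-1},\qquad x_i^{a_i}=h^{b_i}\ \ (a_i\geq1),\qquad y^2x_1\cdots x_n=1.\]
In an action, $h$ would fix a point. That point would be fixed by each $x_i$, and then by $y$, a contradiction. This conclusion is due to \cite{BRW}. \qed

\subsection{The proof of Theorem \ref{thm:sf} when $B=S^2$}\label{sec:notation}
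Let $F_n$ be a sphere with $n$ holes and boundary loops $x_1,\dots,x_n$. On the $i$th boundary torus of $F_n\times S^1$, give the class $ax_i-bh$ the slope $b/a$. Filling along slopes $r_i=b_i/a_i$, in lowest terms with $a_i\geq0$, produces a manifold $Y(r_1,\dots,r_n)$ with fundamental group
\[\langle x_1,\dots,x_n,h\mid h\text{ central},\ x_i^{a_i}=h^{b_i},\ x_1\cdots x_n=1\rangle.\]
Its homeomorphism type is unchanged if we permute the $r_i$, insert a zero, add integers with sum zero to them, or change all their signs.

If exactly one $r_i$ is $\infty$, the manifold is a connected sum of lens spaces \cite{Heil}. If all are finite, it is a rational homology sphere exactly when $\sum r_i\neq0$, and then $|H_1|=a_1\cdots a_n|\sum r_i|$. The manifold $Y(r_1,r_2)$ is $S^1\times S^2$ if $r_1+r_2=0$ and a lens space otherwise.

When $B=S^2$ we can write $Y=Y(r_1,\dots,r_n)$ with $r_i\in\bQ$ and $\sum r_i>0$. The theorem is then a consequence of the following proposition. For criteria of this form compare \cite{CW} and \cite[\S5]{RR}.

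\begin{proposition}\label{prop:floor}
Let $Y=Y(r_1,\dots,r_n)$, where $r_i\in\bQ$ and $\sum r_i>0$.
\begin{enumerate}
\item[$(1)$] If $\sum\fl{mr_i}\leq-2$ for some integer $m\geq1$, then $\pi_1(Y)$ has an action and $Y$ is not an L-space.
\item[$(2)$] If $\sum\fl{mr_i}\geq-1$ for all integers $m\geq1$, then $\pi_1(Y)$ has no action and $Y$ is an L-space.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of $(1)$]
Following \cite{EHN,JN}, we use the universal cover $G$ of $PSL_2(\bR)$. It acts smoothly on $\bR$ and contains the translations $\sh(t)$, with $\sh(1)$ central. The translation number $\tau\colon G\to\bR$ is continuous. An element $y$ with $\tau(y)\notin\bZ$ is elliptic, and so is conjugate to $\sh(\tau(y))$.

Since $\sum mr_i>0$, some $mr_i$ is not an integer, say $mr_1$. Let $C_i$ be the conjugacy class of $\sh(mr_i)$, and consider $\tau(y_2\cdots y_n)$ on the connected space $C_2\times\dots\times C_n$. At the translations its value is $\sum_{i\geq2}mr_i>-mr_1$.

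Given $t\in\bR$, some $y_i\in C_i$ has $y_i(t)<t+\fl{mr_i}+1/n$. This is clear if $mr_i\in\bZ$, and otherwise it holds because $PSL_2(\bR)$ is transitive on ordered pairs of distinct points of the circle. Choosing $y_n,\dots,y_2$ in turn, we can arrange that
\[y_2\cdots y_n(0)<1+\sum_{i\geq2}\fl{mr_i}\leq-\fl{mr_1}-1.\]
Then $\tau(y_2\cdots y_n)\leq-\fl{mr_1}-1<-mr_1$. By continuity, some choice has $\tau(y_2\cdots y_n)=-mr_1$, so that $y_1=(y_2\cdots y_n)^{-1}$ lies in $C_1$. Now $x_i\mapsto y_i$, $h\mapsto\sh(m)$ is an action of $\pi_1(Y)$.

The quotient of $\widetilde F_n\times\bR$ by the diagonal action of $\pi_1(F_n)\times\langle h\rangle$ is $F_n\times S^1$, smoothly foliated by the images of the surfaces $\widetilde F_n\times\{t\}$. Since $x_i^{a_i}h^{-b_i}$ acts trivially on $\bR$, the $i$th boundary torus is fibred by closed leaves of slope $r_i$. Cap these off with meridian discs. The resulting foliation of $Y$ is co-orientable, and a fibre is a closed transversal meeting every leaf. By (F5), $Y$ is not an L-space.
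\end{proof}

The rest of this section proves (2). The first three moves listed above preserve its hypotheses, so we may assume that $n\geq3$ and
\[1>r_1-\fl{r_1}\geq r_2\geq r_3\geq\dots\geq r_n\geq0.\]
If $r_3=0$ then $Y$ is a lens space and we are done. Assume that $r_3>0$.

The next lemma reflects the Farey structure of the Jankins--Neumann region, which is described in \cite{Gordenko}.

\begin{lemma}\label{lem:farey}
If $r_1+r_2<0$, there are neighbours $p/q<p'/q'$ with $q,q'\geq2$ such that
\[\frac pq\leq r_2<-r_1\leq\frac{p'}{q'}\qquad\text{and}\qquad r_3\geq\frac1{q+q'}.\]
\end{lemma}

\begin{proof}
The hypothesis with $m=1$ gives $\fl{r_1}=-1$, so $J=(r_2,-r_1)$ lies in $[0/1,1/1]$. As long as the mediant of the enclosing interval is outside $J$, replace an endpoint by it so as still to enclose $J$. The lengths would tend to zero, so this stops, at neighbours $p/q<p'/q'$ whose mediant $c/m$ lies in $J$. Here $m=q+q'$, and
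\[\fl{mr_1}+\fl{mr_2}\leq(-c-1)+(c-1)=-2.\]
By hypothesis $\fl{mr_i}\geq1$ for some $i\geq3$, so $r_3\geq1/m$. It follows that $c/m>r_2\geq1/m$ and $1-c/m>1+r_1\geq1/m$. Thus $1<c<m-1$. But $q=1$ would force $c=1$, and $q'=1$ would force $c=m-1$.
\end{proof}

In this situation we keep the notation $m=q+q'$. Since $q$ and $q'$ are coprime and at least $2$, we have $m<qq'$.

\subsection{Part $(2)$: the manifold is an L-space}
Appending a rational entry $s\geq0$ to an L-space $Y(s_1,\dots,s_k)$ with $\sum s_i>0$ gives an L-space. This is Lemma \ref{lem:interval} for the interval $[0,\infty]$. It therefore suffices to show that $r_1+r_2+r_3>0$ and that $Y(r_1,r_2,r_3)$ is an L-space.

First we note that
\begin{equation}\label{eq:easy}
Y(r,r',s)\text{ is an L-space whenever }r+r'\geq0\text{ and }s>0.
\end{equation}
If $r+r'>0$, we are appending an entry to a lens space. If $r+r'=0$, then $s=0$ gives $S^1\times S^2$ and $s=\infty$ gives an L-space, so Lemma \ref{lem:sphere} applies. This leaves the situation of Lemma \ref{lem:farey}.

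The manifold $Y(-p'/q',p/q)$ is $S^3$. Orient it so that a regular fibre is the positive $(q,q')$ torus knot $K$. Its fibre framing is $qq'$, and $2g(K)-1=qq'-m$. The slope $1/k$ has distance $1$ from the meridian and $k$ from the fibre, so it is the surgery slope $qq'\pm k$. The order of $H_1$ determines the sign:
\[Y(-p'/q',\,p/q,\,1/k)=S^3_{qq'-k}(K).\]
For $k=1$ this is a lens space. We descend from it by the known argument for surgeries of slope at least $2g-1$ (see \cite{LS1}; adjunction plays a similar role in \cite{LS3}). By (F2) and (F4),
\[\rk\HFhat(S^3_j(K))=\rk\HFhat(S^3_{j+1}(K))-1\qquad\text{for }j\geq qq'-m.\]
Hence $k=1,\dots,m$ all give L-spaces. Since $1/m\leq r_3<1$ and the longitude has slope $1/(qq')$, Lemma \ref{lem:interval} for an interval $[1/(k+1),1/k]$ shows that $Y(-p'/q',p/q,r_3)$ is an L-space.

Finally, consider $Y(r,r',r_3)$ for rational $(r,r')$ in the square
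\[[-p'/q',-p/q]\times[p/q,p'/q'].\]
Throughout the square, $r+r'+r_3\geq1/m-1/(qq')>0$. We have just shown that one corner gives an L-space, and the other three do so by \eqref{eq:easy}. Applying Lemma \ref{lem:interval} in each variable in turn, every rational point of the square gives an L-space. One such point is $(r_1,r_2)$. \qed

\subsection{Part $(2)$: the group has no action}
This assertion is a form of Naimi's theorem \cite{Naimi,CW}. Pointwise comparisons like those below have been used for $(2g-1)$-surgeries, for example by Nie \cite{Nie}.

Suppose there is an action, and regard group elements as homeomorphisms. A fixed point of $h$ would be fixed by every $x_i$. So, after reflecting $\bR$ if necessary, $h(t)>t$ for all $t$. Write $y\geq z$ if $y(t)\geq z(t)$ for all $t$. This relation is preserved by multiplication on either side. For integers $k\geq1$ and $l$ we have $(x_i^kh^{-l})^{a_i}=h^{kb_i-la_i}$, and so
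\begin{equation}\label{eq:root}
x_i^k\geq h^l\qquad\text{whenever }r_i\geq l/k.
\end{equation}
Put $f=x_1^{-1}$, $g=x_2$ and $u=x_3$. Then $f=gux_4\cdots x_n\geq gu$, and $u(t)>t$ for all $t$ because $r_3>0$. Hence, for $k\geq1$,
\begin{equation}\label{eq:gain}
f^k\geq g^ku,\qquad\text{or equivalently}\qquad g^{-k}\geq uf^{-k}.
\end{equation}

If $r_1+r_2\geq0$, then \eqref{eq:root} gives $f^{a_2}\leq h^{b_2}=g^{a_2}$, contrary to \eqref{eq:gain}. So Lemma \ref{lem:farey} applies, and \eqref{eq:root} gives
\[g^q\geq h^p,\qquad f^{-q'}\geq h^{-p'},\qquad u^m\geq h.\]
For the $m$ integers $s$ with $-q<s\leq q'$, put $E_s=f^s$ if $s\geq0$ and $E_s=g^s$ if $s\leq0$. Then
\begin{equation}\label{eq:cycle}
E_s\geq\begin{cases}
h^p\,E_{s-q}\,u&\text{if }s>0,\\
h^{-p'}E_{q'}&\text{if }s=0,\\
h^{-p'}u\,E_{s+q'}&\text{if }s<0.
\end{cases}
\end{equation}
The middle case is immediate. For the others, apply \eqref{eq:gain} with $k=\min(s,q)$ and $k=\min(-s,q')$ respectively:
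\[f^s\geq(f^{s-k}g^{k-q})\,g^q\,u,\qquad g^s\geq u\,f^{-q'}(f^{q'-k}g^{s+k}).\]
In each bracket one exponent vanishes, and the brackets equal $E_{s-q}$ and $E_{s+q'}$.

Since $q,q'\geq2$, the case $s=2$ occurs and can be improved. With $v=g^{-1}ug$,
\[E_2\geq gugu=g^2vu\geq h^p\,E_{2-q}\,vu.\]

Each step in \eqref{eq:cycle} adds $q'$ to the index modulo $m$. As $q'$ is prime to $m$, the steps starting from $0$ visit every index once and return to $0$. Chain these inequalities together, using the improved one at $s=2$. There are $q'$ positive indices and $q$ others, so the total power of $h$ is $pq'-p'q=-1$. Every step but the first contributes one $u$. Since $E_0=1$, we obtain
\[1\geq h^{-1}u^ivu^j\qquad\text{with }i+j=m-1.\]
Thus $v\leq hu^{1-m}\leq u$. But $v^{a_3}=h^{b_3}=u^{a_3}$, so $v(t)<u(t)$ cannot hold at any point. Hence $v=u$, that is, $g$ and $u$ commute. Now
\[h^{p'q}\geq f^{qq'}\geq g^{qq'}u^{qq'}\geq h^{pq'}u^{qq'},\]
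so $u^{qq'}\leq h\leq u^m$. This is impossible, because $qq'>m$ and $u(t)>t$. Proposition \ref{prop:floor} and Theorem \ref{thm:sf} are proved. \qed

\section{Torus semi-bundles}\label{sec:semi}

For $r\in\bQ$, let $N_r$ be $F_3\times S^1$ with its first two boundary tori filled along the slopes $r$ and $-1/2$. Its filling of slope $s$ is $Y(r,-1/2,s)$, so its longitude has slope $1/2-r$. The manifolds $N_0$ and $N_1$ have one exceptional fibre each and are solid tori. The manifold $N=N_{1/2}$ is the twisted $I$-bundle over the Klein bottle.

The fillings of $N$ of slopes $0$ and $\infty$ are $S^1\times S^2$ and $P^3\#P^3$. By Lemma \ref{lem:sphere}, every filling of $N$ which is a rational homology sphere is an L-space.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
If (a) fails then so do (b) and (c), by \S\ref{sec:orders}. Assume (a). Write $W=N\cup_TN'$, where $N'$ is a second copy of $N$, and let $\ell=b/a$ be the slope of the longitude of $N'$ in the coordinates on $T=\partial N$. By the Mayer--Vietoris sequence, $W_r=N_r\cup_TN'$ is a rational homology sphere exactly when the two longitudes differ, that is, when $\ell\neq1/2-r$. In particular $b\neq0$.

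We first prove (c) when $|a|<2|b|$. In this case $W_r$ is a rational homology sphere for every rational $r\in[0,1]$. These manifolds are the fillings of a single knot exterior. Both $W_0$ and $W_1$ are fillings of $N'$, so they are L-spaces. By Lemma \ref{lem:interval}, so is $W_{1/2}=W$.

In general, let $K\subset T$ be a curve of slope $0$ and let $M$ be its exterior in $W$. Let $\mu$ be its meridian and $\lambda$ the framing given by $T$. Surgery along $\lambda$ compresses $T$ to a sphere, and $M(\lambda)$ is the connected sum of the fillings of $N$ and $N'$ along $K$. The first summand is $S^1\times S^2$, so $\lambda$ is the longitude of $M$. The fillings $M(\mu+k\lambda)$ are obtained by regluing $N$ to $N'$ with $k$ Dehn twists along $K$, which changes $b/a$ to $b/(a\pm kb)$. For some $k$ we have $|a\pm kb|<2|b|$, and that filling is an L-space by the previous paragraph. By Lemma \ref{lem:sphere}, so is $M(\mu)=W$.

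It remains to prove (b), which is originally due to \cite{BRW}. We have $\pi_1(N)=\langle y,\phi\mid y\phi y^{-1}=\phi^{-1}\rangle$, where $\phi$ is the longitude and $\pi_1(T)=\langle y^2,\phi\rangle$. Define $y',\phi'$ likewise for $N'$. The longitudes differ, so $\langle\phi,\phi'\rangle$ has finite index in $\pi_1(T)$.

Suppose that $\pi_1(W)$ has an action. Each of $\phi,\phi'$ is conjugate to its inverse, so each has a fixed point. Let $t$ be fixed by $\phi'$. If $\phi$ moves $t$, then $\phi'$, which commutes with $\phi$, preserves the component of $\bR\setminus\operatorname{Fix}(\phi)$ containing $t$ and fixes a finite endpoint of it. In either case $\phi$ and $\phi'$ have a common fixed point. Each of the generators $y,\phi,y',\phi'$ has a non-zero power in $\langle\phi,\phi'\rangle$, so all of $\pi_1(W)$ fixes that point, a contradiction.
\end{proof}

\end{document}
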